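\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title[Green's function bounds without Harnack inequalities]{The Green's function of the linearized Monge-Amp\`ere operator without Harnack inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Le's sharp bounds for the Green's function of the linearized Monge-Amp\`ere operator, both when the Hessian determinant lies between two positive constants and when the Monge-Amp\`ere measure is only doubling. The original proof rests on the Harnack inequalities of Caffarelli-Guti\'errez and Maldonado. Ours uses no Harnack inequality, covering lemma or capacity: the lower and the upper bound each come from one application of the Aleksandrov-Bakelman-Pucci estimate. The $L^p$ bound for the gradient in two dimensions follows, on the whole domain.
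\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

By a theorem of Littman-Stampacchia-Weinberger \cite{LSW}, the Green's function of a uniformly elliptic operator in divergence form has the same size near its pole as that of the Laplacian, however rough the coefficients are. Le \cite{L1} found the affine invariant counterpart of this theorem, for the linearized Monge-Amp\`ere operator. The purpose of this note is to prove Le's theorem by more elementary means.

The setting is that of \cite{L1}. Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded, smooth, uniformly convex domain, and let $u\in C(\overline\Omega)$ be a convex solution of
\begin{equation}\label{MA}
\det D^2u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega .
\end{equation}
We write $\mu=f\,dx$. As in \cite{L1}, $u$ is smooth in $\Omega$ with invertible Hessian, and no constant depends on these qualitative assumptions. The cofactor matrix $U=(U^{ij})=f\,(D^2u)^{-1}$ has divergence-free rows, so the linearized operator has the two forms
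$$L_uv=-U^{ij}v_{ij}=-(U^{ij}v_i)_j .$$
For an open set $V\subset\subset\Omega$, let $g_V(x,y)$ denote the Dirichlet Green's function of $L_u$ in $V$, extended by zero outside $V$. Its size is measured by the sections
$$S_u(y,h)=\{x\in\overline\Omega:\phi_y(x)<h\},\qquad \phi_y(x)=u(x)-u(y)-\nabla u(y)\cdot(x-y).$$
We assume either that
\begin{equation}\label{pinch}
0<\lambda\leq f\leq\Lambda\quad\text{in }\Omega,
\end{equation}
or that, for some $\beta>1$ and $0<\alpha<1$, all sections satisfy the doubling condition
\begin{equation}\label{DC}
\mu(S_u(y,h))\leq\beta\,\mu(\alpha S_u(y,h/2)),
\end{equation}
where $\alpha S$ is the dilation of $S$ by the factor $\alpha$ about its center of mass.

\subsection{The main result}
We prove the following theorem, which is \cite[Theorem 1.1]{L1}.

\begin{theorem}\label{main}
Let $x_0\in V$. In {\rm(i)} and {\rm(ii)}, let $0<t<1/4$, and assume that $S_u(x_0,2t)\subset\subset V$ if $n\geq3$, and that $S_u(x_0,t^{1/2})\subset\subset V$ if $n=2$.
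\begin{itemize}
\item[(i)] Under \eqref{MA} and \eqref{pinch}, put $\Gamma(t)=t^{-\frac{n-2}{2}}$ if $n\geq3$ and $\Gamma(t)=|\log t|$ if $n=2$. Then
\begin{align*}
g_V(x,x_0)&\geq c(n,\lambda,\Lambda)\,\Gamma(t)&&\text{for }x\in S_u(x_0,t),\\
g_V(x,x_0)&\leq C(V,\Omega,n,\lambda,\Lambda)\,\Gamma(t)&&\text{for }x\in\p S_u(x_0,t).
\end{align*}
\item[(ii)] Under \eqref{MA} and \eqref{DC}, every $x\in S_u(x_0,t)$ satisfies
$$g_V(x,x_0)\geq c(n,\alpha,\beta)
\begin{cases}
t\,\mu(S_u(x_0,t))^{-1}&\text{if }n\geq3,\\[1mm]
\displaystyle|\log t|^2\Big(\int_t^{t^{1/2}}\frac{\mu(S_u(x_0,s))}{s^2}\,ds\Big)^{-1}&\text{if }n=2.
\end{cases}$$
\item[(iii)] Under \eqref{MA} and \eqref{pinch} with $n=2$, there is $p_*(\lambda,\Lambda)>1$ such that
$$\|\nabla g_V(\cdot,x_0)\|_{L^p(V)}\leq C(V,\Omega,p,\lambda,\Lambda)\quad\text{for }1<p<p_* .$$
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{L1}, the norm in {\rm(iii)} is taken over $S_u(x_0,r)$, where $S_u(x_0,r^{1/2})\subset\subset V$, and the constant depends on $r$. The statement above contains that one. The exponent is the same, namely $p_*=1+\frac{\e}{2+\e}$ with $\e$ as in Theorem \ref{known}{\rm(c)}.
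\end{remark}

\subsection{Previous results}
Tian-Wang \cite{TW} and Maldonado \cite{M1} estimated the distribution function of $g_V$. In \cite{L1}, part (i) is obtained from integral bounds, a Vitali covering by sections, and the Harnack inequality of Caffarelli-Guti\'errez \cite{CG}. Part (ii) has a separate proof, which combines the capacity theory of \cite{LSW} with Maldonado's Harnack inequality for doubling measures \cite{M2}. To our knowledge, later proofs of the pointwise bounds also go through a Harnack inequality; see \cite{L2} and \cite[Chapter 14]{L3}. Gradient estimates were developed further in \cite{M3,GL,CGLWZ}. Rakshit-Wu \cite{RW} recently proved a Harnack inequality independently of \cite{CG}, but their constants involve derivatives of $f$.

Here we estimate the Green's function directly. The lower bounds in (i) and (ii) have a single proof. We show that $\log g$ is within a bounded distance of a constant $m$ on a set $F$ which fills most of a section. By the Aleksandrov-Bakelman-Pucci (ABP) estimate, the potential of $\mu|_F$ is then close to an explicit function. Evaluating this potential at the pole bounds $m$ from below, and using it as a barrier carries the bound from $F$ to every point. For the upper bound, we apply the ABP estimate at a point where a weighted multiple of $g$ is largest.

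The only facts about $L_u$ that we quote are the ABP estimate and the qualitative theory of equations with smooth coefficients. The lower bounds need no regularity theory for the Monge-Amp\`ere equation. The upper bound needs two standard properties of sections. Part (iii) needs, as it does in \cite{L1}, the $W^{2,1+\e}$ estimate for $u$.

Several ingredients are borrowed. The mass bound \eqref{mass}, the dyadic comparison of Green's functions, and the use of H\"older's inequality in (iii) come from \cite{L1}. The ABP estimate was applied to $g_V$ in \cite{M1,L1}. The energy estimate for the logarithm is Moser's \cite{Mo}. For $L_u$, that estimate and Poincar\'e inequalities on sections are due to Maldonado \cite{M2}, whose work is the closest to our Section \ref{sec_lower}. The passage to the gradient variable in such inequalities is also known; see \cite[Section 8]{MS}. The Cauchy-Schwarz inequality along segments is used, in the original variable, in \cite{RW}. Choosing a weighted maximum point is a device from the Krylov-Safonov theory \cite{KS}, and the measure estimate at that point is a form of the critical density estimate of \cite{CG}. Testing with truncations of the Green's function is classical; see \cite{GW,GL}. Our contribution is to combine these ideas so that each is used once, on one section, with none of the covering and iteration that lead to a Harnack inequality.

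\section{Preliminaries}

We fix $x_0\in V$ and abbreviate
$$\phi=\phi_{x_0},\qquad S_t=S_u(x_0,t),\qquad G_t=g_{V\cap S_t}(\cdot,x_0).$$

\subsection{The Green's function and the ABP estimate}
On an open set $W\subset\subset\Omega$, the operator $L_u$ is uniformly elliptic with smooth coefficients, so the following qualitative facts are available (see \cite{LSW,GT} and \cite[Chapter 14]{L3}). The function $g_W(\cdot,y)$ increases with $W$ and is positive in the component containing $y$. It is smooth in $W\setminus\{y\}$ and tends to infinity at $y$ at the rate of the fundamental solution of the Laplacian. Its truncations $\min\{g_W(\cdot,y),k\}$ belong to $H^1_0(W)$ and are weak supersolutions. If $W$ is convex, then $g_W(\cdot,y)$ vanishes continuously on $\p W$, and for bounded $\varphi$ the function $y\mapsto\int_Wg_W(x,y)\varphi(x)\,dx$ is the solution in $W^{2,n}_{\rm loc}(W)\cap C(\overline W)$ of $L_u\psi=\varphi$ with zero boundary values.

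Since $L_u(t-\phi)=nf$, the maximum principle gives
\begin{equation}\label{mass}
n\int_Wg_W(\cdot,x_0)\,d\mu\leq t\qquad\text{if $W$ is convex and }x_0\in W\subset S_t .
\end{equation}

Replacing $u(x)$ by $a\,u(Ax+b)$, with $a>0$ and $A$ invertible, multiplies heights of sections by $a$, volumes by $|\det A|^{-1}$, Monge-Amp\`ere masses by $a^n|\det A|$, and Green's functions by $a^{1-n}|\det A|^{-1}$. Hence the quantities
\begin{equation}\label{inv}
t^{-n}|S_t|\,\mu(S_t)\qquad\text{and}\qquad t^{-1}\mu(S_t)\,G_{2t}
\end{equation}
are invariant. By John's lemma \cite[Theorem 1.8.2]{G}, an affine map puts any bounded convex domain $S$ in \emph{normalized} position: its center of mass is $0$ and $B_1\subset S\subset B_R$, where $R=n^{3/2}$.

\begin{lemma}[ABP estimate]\label{ABP}
Let $W\subset\subset\Omega$ be open and convex, let $E\subset W$ be a Borel set, and let $M>0$. Suppose that $\psi\in W^{2,n}_{\rm loc}(W)\cap C(\overline W)$ satisfies $\psi\leq0$ on $\p W$ and $L_u\psi\leq Mf\chi_E$ a.e.\ in $\{\psi>0\}$. Then
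$$\psi\leq C(n)\,M\,\big(|W|\,\mu(E)\big)^{1/n}\quad\text{in }W.$$
\end{lemma}
\begin{proof}
After an affine map of determinant one, $\operatorname{diam}W\leq C(n)|W|^{1/n}$. The usual ABP estimate \cite[Theorem 9.1]{GT}, applied in $\{\psi>0\}$, bounds $\psi$ by $C(n)\operatorname{diam}(W)\,\|Mf\chi_E/(\det U)^{1/n}\|_{L^n}$. As $\det U=f^{n-1}$, this norm equals $M\mu(E)^{1/n}$.
\end{proof}

\subsection{Doubling Monge-Amp\`ere measures}
Every section $S=S_u(y,h)$ with $y\in\Omega$ satisfies
\begin{equation}\label{vol0}
|S|\,\mu(\alpha S)\leq C(n,\alpha)\,h^n .
\end{equation}
Indeed, we may assume that $h=1$ and $S$ is normalized. If $x\in\alpha S$, then $0\leq\phi_y<1$ on $B_{1-\alpha}(x)\subset S$, so $|\nabla\phi_y(x)|\leq(1-\alpha)^{-1}$ by convexity. Thus $\mu(\alpha S)=|\nabla\phi_y(\alpha S)|\leq C(n,\alpha)$.

Convexity also gives $|S_u(y,h)|\leq2^n|S_u(y,h/2)|$. Therefore \eqref{DC} and \eqref{vol0} imply
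\begin{equation}\label{vol1}
|S_t|\,\mu(S_t)\leq C(n,\alpha,\beta)\,t^n .
\end{equation}
This is our only use of the doubling condition.

\subsection{Hessian determinant between two positive constants}
If \eqref{pinch} holds, then \eqref{DC} holds with $\alpha=1/2$ and $\beta=4^n\Lambda/\lambda$, and \eqref{vol0} gives
\begin{equation}\label{vol2}
|S_u(y,h)|\leq C(n,\lambda)\,h^{n/2}\qquad\text{for all }y\in\Omega,\ h>0.
\end{equation}
We quote three results about $u$ itself.

\begin{theorem}\label{known}
Assume \eqref{MA} and \eqref{pinch}, and let $V\subset\subset\Omega$.
\begin{itemize}
\item[(a)] {\rm(Size of sections; \cite{C}, \cite[Chapter 5]{L3}.)} There are $h_0,h_1>0$, depending only on $V,\Omega,n,\lambda,\Lambda$, such that $S_u(y,h_0)\subset\subset\Omega$ and $V\subset S_u(y,h_1)$ for all $y\in V$.
\item[(b)] {\rm(Engulfing; \cite[Theorem 3.3.7]{G}, \cite[Chapter 5]{L3}.)} There is $\theta(n,\lambda,\Lambda)>1$ such that $S_u(y,h)\subset S_u(z,\theta h)$ whenever $S_u(y,2h)\subset\subset\Omega$ and $z\in S_u(y,h)$.
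\item[(c)] {\rm(\cite{DPFS,S}.)} There is $\e(n,\lambda,\Lambda)>0$ such that $\|\Delta u\|_{L^{1+\e}(V)}\leq C(V,\Omega,n,\lambda,\Lambda)$.
\end{itemize}
\end{theorem}

With $\kappa=\min\{\theta^{-2},h_0/(2\theta h_1)\}$, parts (a) and (b) give
\begin{equation}\label{sep}
\phi\geq h\quad\text{on }V\cap S_u(y,h),\qquad\text{if }y\in V\setminus\{x_0\}\text{ and }h=\kappa\phi(y).
\end{equation}
Indeed, $2\theta h\leq h_0$, so (b) applies to sections centered in $V$ of height $h$ or $\theta h$. If some $z\in V$ belonged to $S_u(y,h)\cap S_u(x_0,h)$, then $S_u(z,\theta h)$ would contain both $y$ and $x_0$. Hence $y\in S_u(x_0,\theta^2h)$, contradicting $\theta^2h\leq\phi(y)$.

\section{Bounding the Green's function}

Theorem \ref{main} follows from two estimates at a single scale. The first is proved in Section \ref{sec_lower}, and the second at the end of this section.

\begin{lemma}\label{lower}
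Assume \eqref{DC}. If $S_{2t}\subset\subset V$, then
$$G_{2t}\geq c(n,\alpha,\beta)\,\frac{t}{\mu(S_t)}\quad\text{on }\overline{S_t}.$$
\end{lemma}

\begin{lemma}\label{upper}
Assume \eqref{MA} and \eqref{pinch}, and let $V$ be convex. Then, for every $t>0$,
$$G_{2t}\leq C(V,\Omega,n,\lambda,\Lambda)\,t\,\phi^{-n/2}\quad\text{in }V\setminus\{x_0\}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Write $g=g_V(\cdot,x_0)$. If $V\cap S_s$ is convex, then $G_{2s}-G_s$ solves $L_uv=0$ in $V\cap S_s$ and equals $G_{2s}$ on the boundary. We apply the maximum principle to these differences and add them up.

\smallskip
\noindent{\bf Lower bounds in (i) and (ii).}
Let $T\geq2t$ with $S_T\subset\subset V$, and choose $N\geq1$ with $2^Nt\leq T<2^{N+1}t$. By Lemma \ref{lower}, $G_{2s}-G_s\geq cs/\mu(S_s)$ in $S_s$ whenever $2s\leq T$. Summing over $s=2^kt$, we get
\begin{equation}\label{lowint}
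g\geq G_{2^Nt}\geq c\sum_{k=0}^{N-1}\frac{2^kt}{\mu(S_{2^kt})}\geq\frac c3\int_t^T\frac{ds}{\mu(S_s)}\qquad\text{in }S_t ,
\end{equation}
because the intervals $[2^kt,2^{k+2}t]$, $0\leq k<N$, cover $[t,T]$.

If $n\geq3$, take $T=2t$; the term $k=0$ is the bound in (ii). If $n=2$, take $T=t^{1/2}>2t$; then (ii) follows from \eqref{lowint} and the Cauchy-Schwarz inequality
$$\frac{|\log t|^2}{4}=\Big(\int_t^T\frac{ds}{s}\Big)^2\leq\int_t^T\frac{ds}{\mu(S_s)}\,\int_t^T\frac{\mu(S_s)}{s^2}\,ds .$$
Under \eqref{pinch} we have $\mu(S_s)\leq C(n,\lambda,\Lambda)s^{n/2}$ by \eqref{vol2}, so the lower bound in (i) is a special case of (ii).

\smallskip
\noindent{\bf Upper bound in (i).}
Replacing $V$ by its convex hull increases $g$, so we may assume in this step that $V$ is convex. By Lemma \ref{upper}, $G_{2s}\leq Cs^{1-n/2}$ outside $V\cap S_s$. Hence $G_{2s}-G_s\leq Cs^{1-n/2}$ in all of $V$. Let $x\in V\setminus\{x_0\}$ and $s=\phi(x)<h_1$. Since $G_s(x)=0$, and $G_r=g$ for $r\geq h_1$,
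\begin{equation}\label{upsum}
g(x)\leq C\sum_{k\geq0,\ 2^ks<h_1}(2^ks)^{1-n/2}\leq
\begin{cases}
C\phi(x)^{-\frac{n-2}{2}}&\text{if }n\geq3,\\
C\log(2h_1/\phi(x))&\text{if }n=2.
\end{cases}
\end{equation}
For $\phi(x)=t<1/4$ this is the required bound.

\smallskip
\noindent{\bf Part (iii).}
By \eqref{upsum}, the set $\{g>k\}$ lies in a section of height $2h_1e^{-k/C}$. By \eqref{vol2}, its area decays exponentially in $k$. Thus $\|1+g\|_{L^q(V)}\leq C(V,\Omega,q,\lambda,\Lambda)$ for every finite $q$.

Let $g_k=\min\{g,k\}$. The function $g_k/(1+g_k)\in H^1_0(V)$ equals $k/(1+k)$ near $x_0$, so we may use it to test $L_ug=\delta_{x_0}$. Letting $k\to\infty$, and using $U\geq(\lambda/\Delta u)I$, we obtain
$$\lambda\int_V\frac{|\nabla g|^2}{(1+g)^2\,\Delta u}\,dx\leq\int_V\frac{U\nabla g\cdot\nabla g}{(1+g)^2}\,dx=1 .$$
For $1<p<p_*=\frac{2(1+\e)}{2+\e}$, there is a finite $q$ with $\frac1p=\frac12+\frac1{2(1+\e)}+\frac1q$. H\"older's inequality and Theorem \ref{known}(c) now give
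\[
\|\nabla g\|_{L^p(V)}\leq\lambda^{-1/2}\,\|\Delta u\|_{L^{1+\e}(V)}^{1/2}\,\|1+g\|_{L^q(V)}\leq C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Let $W=V\cap S_{2t}$ and $G=G_{2t}$. The function $\phi^{n/2}G$ vanishes on $\p W$, and it tends to zero at $x_0$ because $\phi=O(|x-x_0|^2)$. It therefore attains its maximum at some $y\in W\setminus\{x_0\}$. Put
$$a=G(y),\qquad h=\kappa\phi(y),\qquad A=\kappa^{-n/2},\qquad W'=W\cap S_u(y,h).$$
By \eqref{sep}, $\phi\geq h$ on $\overline{W'}$. So $x_0\notin\overline{W'}$, and the choice of $y$ gives $G\leq Aa$ on $\overline{W'}$. Consider
$$\psi=\frac Ga-\frac12-\frac Ah\,\phi_y .$$
At each point of $\p W'$ either $G=0$ or $\phi_y=h$, so $\psi<0$ on $\p W'$. Moreover $\psi(y)=1/2$ and $L_u\psi=nAf/h$ in $W'$. Lemma \ref{ABP} with $E=\{x\in W':\psi(x)>0\}$, together with \eqref{vol2}, yields
$$\frac12\leq\frac Ch\big(h^{n/2}\mu(E)\big)^{1/n},\qquad\text{that is,}\qquad\mu(E)\geq ch^{n/2}.$$
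Since $G>a/2$ on $E$, it follows from \eqref{mass} that
\[
\max_W\,\phi^{n/2}G=Aa\,h^{n/2}\leq Ca\,\mu(E)\leq C\int_WG\,d\mu\leq Ct. \qedhere
\]
\end{proof}

\section{The logarithm and the lower bound for the Green's function}\label{sec_lower}

In this section we prove Lemma \ref{lower}. Constants depend only on $n,\alpha,\beta$. By the invariance of \eqref{inv}, we may assume that $t=4$ and that $S_8$ is normalized. Then \eqref{vol1} gives
\begin{equation}\label{norm}
S_8\subset B_R,\qquad\mu(S_8)\leq C .
\end{equation}
Write $G=G_8=g_{S_8}(\cdot,x_0)$. It suffices to show that $\mu(S_4)\geq c$ and that $G\geq c$ on $\overline{S_4}$.

\begin{lemma}\label{loglem}
We have $\mu(S_1)\geq c$, and there is $m\in\R$ such that
$$\int_{S_5}|\log G-m|^2\,d\mu\leq C .$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lower}]
For $K>0$, the set $F=\{x\in S_5:|\log G(x)-m|\leq K\}$ is relatively closed in $S_5$, and $\mu(S_5\setminus F)\leq CK^{-2}$ by Lemma \ref{loglem}. Let $\psi$ solve
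$$L_u\psi=nf\chi_F\quad\text{in }S_5,\qquad\psi=0\quad\text{on }\p S_5 .$$
The function $5-\phi-\psi$ solves the same problem with $S_5\setminus F$ in place of $F$. By the maximum principle and Lemma \ref{ABP}, it lies between $0$ and $CK^{-2/n}$. Fix $K=K(n,\alpha,\beta)$ so that $CK^{-2/n}\leq1/2$. Then
$$0\leq\psi\leq5\quad\text{in }S_5,\qquad\psi\geq\tfrac12\quad\text{on }\overline{S_4}.$$
Evaluating $\psi$ at the pole, we find
\begin{equation}\label{mbound}
\frac12\leq\psi(x_0)=n\int_Fg_{S_5}(\cdot,x_0)\,d\mu\leq n\int_FG\,d\mu\leq Ce^{m+K}.
\end{equation}
Next, $G-\frac15e^{m-K}\psi$ is nonnegative on $F\cup\p S_5$, tends to $+\infty$ at $x_0$, and solves $L_uv=0$ in the rest of $S_5$. By the maximum principle it is nonnegative in $S_5$. With \eqref{mbound}, this gives
$$G\geq\tfrac1{10}e^{m-K}\geq ce^{-2K}\quad\text{on }\overline{S_4}.$$
Since $\mu(S_4)\geq\mu(S_1)\geq c$, the proof is complete.
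\end{proof}

\begin{proof}[Proof of Lemma \ref{loglem}]
We bound the energy of $w=\log G$, and then integrate along segments in the variable $\xi=\nabla\phi(x)$, in which $\mu$ becomes Lebesgue measure.

\smallskip
\noindent{\bf Step 1: the energy of $w$.}
Let $\eta=(7-\phi)_+$ and $v=\min\{G,k\}$. Testing $L_uv\geq0$ with $\eta^2/v$ gives
$$\int\eta^2\,\frac{U^{ij}v_iv_j}{v^2}\,dx\leq2\int\eta\,\frac{U^{ij}v_i\eta_j}{v}\,dx .$$
By the Cauchy-Schwarz inequality, the left side is at most $4\int U^{ij}\eta_i\eta_j\,dx$. Since $L_u\eta=nf$ in $S_7$ and $\eta=0$ on $\p S_7$, this equals $4n\int\eta\,d\mu$. As $\eta\geq1$ on $S_6$, letting $k\to\infty$ and using \eqref{norm} we obtain
\begin{equation}\label{energy}
\int_{S_6}U^{ij}w_iw_j\,dx\leq C .
\end{equation}

\smallskip
\noindent{\bf Step 2: segments of slopes.}
The map $\nabla\phi$ is a diffeomorphism of $S_s$ onto an open set $Y_s$ with $|Y_s|=\mu(S_s)$. Let $B=B_{1/(2R)}(0)$. We claim that, for $0\leq s\leq5$,
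\begin{equation}\label{segment}
\text{if $\phi(x)\leq s$ and $\zeta\in B$, then the segment $[\zeta,\nabla\phi(x)]$ lies in $Y_{s+1}$.}
\end{equation}
The function $z\mapsto\phi(z)-\phi(x)-\xi\cdot(z-x)$ vanishes at $x$. It is positive on $\p S_{s+1}$ for $\xi=\nabla\phi(x)$, by strict convexity, and also for $\xi=\zeta$, because $|\zeta|\,|z-x|<1$. So it is positive there for every $\xi$ on the segment. It then has an interior minimum in $S_{s+1}$, at which $\nabla\phi=\xi$. This proves \eqref{segment}.

Taking $x=x_0$ and $s=0$ gives $B\subset Y_1$, whence $\mu(S_1)\geq|B|$. Taking $s=5$ shows that, for $\xi\in Y_5$, the convex hull of $B\cup\{\xi\}$ lies in $Y_6$. This hull has volume at least $c|\xi|$, so $|\xi|\leq C$ on $Y_5$ by \eqref{norm}.

\smallskip
\noindent{\bf Step 3: integration along the segments.}
Let $X=(\nabla\phi)^{-1}$, and define $\rho=(f^{-1}U^{ij}w_iw_j)\circ X$ on $Y_6\setminus\{0\}$. Since $d\xi=f\,dx$, \eqref{energy} says that $\int_{Y_6}\rho\,d\xi\leq C$.

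For $\xi\in Y_5$, $\zeta\in B$ and $0\leq\tau\leq1$, put $\xi_\tau=(1-\tau)\zeta+\tau\xi$ and $\gamma(\tau)=X(\xi_\tau)$. By \eqref{segment}, the curve $\gamma$ stays in $S_6$. For almost every $(\xi,\zeta)$ it avoids the pole $x_0=X(0)$. Since $D^2u(\gamma)\gamma'=\xi-\zeta$, Step 2 gives
$$\int_0^1D^2u(\gamma)\gamma'\cdot\gamma'\,d\tau=(\xi-\zeta)\cdot\big(X(\xi)-X(\zeta)\big)\leq C .$$
As $f^{-1}U=(D^2u)^{-1}$, we have $|\nabla w(\gamma)\cdot\gamma'|^2\leq\rho(\xi_\tau)\,D^2u(\gamma)\gamma'\cdot\gamma'$. The Cauchy-Schwarz inequality in $\tau$ then yields
$$|w(X(\xi))-w(X(\zeta))|^2\leq C\int_0^1\rho(\xi_\tau)\,d\tau .$$
Integrate over $\xi\in Y_5$ and $\zeta\in B$. On the right, change variables from $\xi$ to $\xi_\tau$ when $\tau\geq1/2$, and from $\zeta$ to $\xi_\tau$ when $\tau<1/2$. Either substitution costs a factor at most $2^n$. Since $|B|\leq|Y_5|\leq C$, we get
$$\int_B\int_{S_5}|w(x)-w(X(\zeta))|^2\,d\mu(x)\,d\zeta\leq C\,2^n|Y_5|\int_{Y_6}\rho\,d\xi\leq C .$$
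Hence the lemma holds with $m=w(X(\zeta))$ for some $\zeta\in B\setminus\{0\}$.
\end{proof}

\end{document}
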